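\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QP}[1]{\mathcal{Q}(#1)}
\newcommand{\HQP}[1]{\mathcal{HQ}(#1)}
\newcommand{\RQP}[1]{\mathcal{RQ}(#1)}
\newcommand{\DQP}[1]{\mathcal{DQ}(#1)}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{im}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Quiet patterns and solvable sizes for Lights Out on triangular boards}
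\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the game Lights Out on the triangular board of size $n$, pressing a cell switches its light and the lights of its at most six neighbours. A set of cells is a quiet pattern if pressing all of them changes nothing, and the size $n$ is solvable if every configuration can be switched off. In the first part of this paper, we determine the quiet patterns for every $n$. We give an explicit basis, and we prove that their dimension is $2\fl{d/6}$, where $d$ is the degree of the greatest common divisor of $\tau^{3(n+2)}+1$ and $(\tau^2+\tau)^{n+2}+1$ over $\F_2$. This characterizes the solvable sizes, and it yields a doubling law and a sharp upper bound for the dimension. In the second part, we obtain formulas of the same kind for the quiet patterns that are invariant under a reflection, under the rotations or under the whole dihedral group of the board. In the last part, we prove that the dimension has a limiting distribution and that the solvable sizes have a positive natural density.
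\end{abstract}

\noindent\textbf{\textit{MSC2020:}} 05C50, 05C57, 11T06, 11N37, 37B15.\\[2ex]
\noindent\textbf{\textit{Keywords:}} Lights Out, $\sigma^+$-game, triangular grid, quiet patterns, parity domination, rotational symmetry, dihedral symmetry, multiplicative orders.

\tableofcontents

%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:1}
%%%%%%%%%%%%%%%%

The {\em triangular board of size $n\ge1$} is the set of cells
$$
B_n=\left\{(i,j,k)\in\N^3\ \middle|\ i+j+k=n-1\right\},
$$
where $\N$ contains $0$. Two cells are {\em neighbours} when their difference is a permutation of $(1,-1,0)$. Each cell carries a light, and pressing a cell switches its own light and those of its neighbours. Sets of cells are identified with vectors of $V_n=\F_2^{B_n}$. The map
$$
L:V_n\longrightarrow V_n
$$
that sends a set of pressed cells to the set of switched lights is linear, and its matrix is symmetric.

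A configuration of lights is {\em solvable} if it belongs to $\im L$, that is, if it can be switched off. The elements of $\QP{n}=\ker L$ are the {\em quiet patterns}. They are the sets that meet the closed neighbourhood of every cell in an even number of cells. Figure~\ref{fig:1} shows one of size $5$.

\begin{figure}[htbp]
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccc}
 & & & &1& & & & \\
 & & &0& &1& & & \\
 & &1& &1& &1& & \\
 &1& &1& &1& &0& \\
1& &0& &1& &1& &1
\end{array}
$$
\caption{A quiet pattern of size $5$}\label{fig:1}
\end{figure}

The {\em nullity} $\ell(n)=\dim\QP{n}$ governs the game: one configuration in $2^{\ell(n)}$ is solvable, and each solvable configuration has $2^{\ell(n)}$ solutions. We call the size $n$ {\em solvable} when $\ell(n)=0$.

The game can be played on any graph, and in this generality it goes back to Sutner \cite{Sutner1989}. For rectangular boards, the nullity is the degree of the greatest common divisor of two Chebyshev-type polynomials over $\F_2$ \cite{Barua1996,Goldwasser1997,Sutner2000}. This formula underlies the arithmetic study of square boards in \cite{Hunziker2004} and the proof of Sutner's conjectured doubling law in \cite{Boyles2022}. It relies on the product structure of the rectangle, which the triangle does not have. Marcarini and Morais \cite{Marcarini2026} studied the triangular board and raised the following

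\begin{quest}
For which $n$ is every configuration of the triangular board of size $n$ solvable, and how does the number of solutions depend on $n$?
\end{quest}

They proved that if $n$ is not solvable, then neither is $n+(n+2)j$ for any $j\ge1$. They also showed that $n$ is solvable if and only if $B_n$ has an odd number of coverings by monomers and dimers. In addition, they observed that $\ell(n)\le n$, exhibited quiet patterns of sizes $2^k-3$, and tabulated $\ell(n)$ for $n\le80$. To our knowledge, no formula for $\ell(n)$ has been given so far.

We answer this question for all $n$. For a positive integer $m$, define in $\F_2[\tau]$
$$
D_m=\gcd\left(\tau^{3m}+1,\ (\tau^2+\tau)^m+1\right)
\quad\text{and}\quad
D'_m=\gcd\left(\tau^{m}+1,\ (\tau+1)^m+1\right).
$$
The dihedral group of order $6$ acts on $B_n$ by permuting the coordinates. We write $\HQP{n}$, $\RQP{n}$ and $\DQP{n}$ for the spaces of quiet patterns that are invariant under the reflection exchanging the first two coordinates, under the rotations, and under the whole group, respectively. We prove that, for every positive integer $n$,
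\begin{itemize}
\item $\ell(n)=\dim\QP{n}=2\fl{\frac16\deg D_{n+2}}$,
\item $\dim\HQP{n}=\fl{\frac16\deg D_{n+2}}$,
\item $\dim\RQP{n}=2\fl{\frac16\deg D'_{n+2}}$,
\item $\dim\DQP{n}=\fl{\frac16\deg D'_{n+2}}$.
\end{itemize}
We also give a basis of $\QP{n}$ and a divisibility test for the solvability of a single configuration. From the first formula we deduce the sharp bound $\ell(n)\le2\fl{\frac{n+2}{3}}$, a doubling law, and the fact that the solvable sizes have a positive natural density. We do not compute the value of this density.

The proof starts from the fact that $V_n$ is a ring, namely the fusion ring of $SU(3)$ at level $n-1$ reduced modulo $2$. The presentation of that ring is due to Gepner \cite{Gepner1991}, and its description by commuting hopping operators appears in \cite{Korff2010}. In this ring, $L$ is the multiplication by one element. The locus where this element vanishes is parametrized by the reduction modulo $2$ of the simplest cubic of Shanks \cite{Shanks1974}, and this is what allows the cokernel to be computed.

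Section~\ref{sec:2} sets up the ring structure. In Section~\ref{sec:3} we describe $\QP{n}$ and compute its dimension, and in Section~\ref{sec:4} we do the same for its symmetric subspaces. Section~\ref{sec:5} deals with the set of solvable sizes and its density.

%%%%%%%%%%%%%%%%
\section{Preliminary results}\label{sec:2}
%%%%%%%%%%%%%%%%

The two propositions of this section are versions over $\F_2$ of known facts on fusion rings \cite{Gepner1991,Korff2010}. Since the proofs are short, we include them.

\subsection{Two commuting operators}

We identify the cell $(i,j,k)$ with the monomial $x^iy^jz^k$ and abbreviate it to $[i,j]$. Thus $V_n$ is the space of homogeneous polynomials of degree $n-1$ in $\F_2[x,y,z]$. We put $[i,j]=0$ if $i<0$, $j<0$ or $i+j\ge n$.

Let $\partial_x$ be the linear operator that divides a monomial by $x$ when this is possible and sends it to $0$ otherwise. Define $\partial_y$ and $\partial_z$ in the same way, and set
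$$
E_1=x\partial_z+y\partial_x+z\partial_y,\qquad E_2=y\partial_z+x\partial_y+z\partial_x.
$$
For every cell $[i,j]$ of the board, we have
\begin{equation}\label{eq:E}
\begin{aligned}
E_1[i,j]&=[i+1,j]+[i-1,j+1]+[i,j-1],\\
E_2[i,j]&=[i,j+1]+[i+1,j-1]+[i-1,j].
\end{aligned}
\end{equation}
In particular, $L=1+E_1+E_2$.

\begin{prop}\label{prop:commute}
The operators $E_1$ and $E_2$ commute.
\end{prop}

\begin{proof}
Operators attached to different variables commute, and $\partial_xx=\partial_yy=\partial_zz=1$. Hence $x\partial_z$ commutes with $y\partial_z$ and with $x\partial_y$, and its commutator with $z\partial_x$ is $x\partial_x+z\partial_z$. Both $E_1$ and $E_2$ are invariant under the cyclic permutation of $x,y,z$. Therefore their commutator is
$$
(x\partial_x+z\partial_z)+(y\partial_y+x\partial_x)+(z\partial_z+y\partial_y)=0.\qedhere
$$
\end{proof}

\subsection{The board as a quotient ring}

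By Proposition~\ref{prop:commute}, the space $V_n$ is a module over the polynomial ring $\F_2[e_1,e_2]$, with $e_1$ and $e_2$ acting as $E_1$ and $E_2$. Define $h_k\in\F_2[e_1,e_2]$ by $h_{-2}=h_{-1}=0$, $h_0=1$ and
$$
h_k=e_1h_{k-1}+e_2h_{k-2}+h_{k-3}\qquad(k\ge1).
$$
For $i,j\ge0$, put
\begin{equation}\label{eq:chi}
\chi_{i,j}=h_{i+j}h_j+h_{i+j+1}h_{j-1},
\end{equation}
and put $\chi_{i,j}=0$ if $i<0$ or $j<0$.

Consider three variables whose elementary symmetric functions are $e_1$, $e_2$ and $1$. Then $h_k$ is their complete symmetric polynomial of degree $k$. By the Jacobi--Trudi identity, $\chi_{i,j}$ is their Schur polynomial of shape $(i+j,j)$. The Pieri rule \cite[Chapter~I]{Macdonald1995} thus reads
\begin{equation}\label{eq:pieri}
\begin{aligned}
e_1\chi_{i,j}&=\chi_{i+1,j}+\chi_{i-1,j+1}+\chi_{i,j-1},\\
e_2\chi_{i,j}&=\chi_{i,j+1}+\chi_{i+1,j-1}+\chi_{i-1,j},
\end{aligned}
\end{equation}
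for all $i,j\ge0$.

\begin{prop}\label{prop:ring}
For every positive integer $n$, the linear map
$$
\varphi:V_n\longrightarrow R_n=\F_2[e_1,e_2]/(h_n,h_{n+1}),\qquad\varphi([i,j])=\chi_{i,j},
$$
is an isomorphism of $\F_2[e_1,e_2]$-modules.
\end{prop}

\begin{proof}
If $i+j=n$, then $\chi_{i,j}$ vanishes in $R_n$ by \eqref{eq:chi}. Comparing \eqref{eq:E} with \eqref{eq:pieri}, we see that $\varphi$ is a morphism of modules. It is onto because $\varphi([0,0])=1$.

For a polynomial $P$, let $\psi(P)=P(E_1,E_2)[0,0]$. Induction on $i+j$, using \eqref{eq:E} and \eqref{eq:pieri}, gives $\psi(\chi_{i,j})=[i,j]$ whenever $i+j\le n$. In particular, $\psi$ vanishes on $\chi_{n,0}=h_n$ and on $\chi_{n-1,1}=e_1h_n+h_{n+1}$. So $\psi$ factors through $R_n$, and $\psi\varphi$ is the identity of $V_n$. Hence $\varphi$ is also injective.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Quiet patterns}\label{sec:3}
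%%%%%%%%%%%%%%%%

We first describe the quiet patterns and the solvable configurations by means of a polynomial $G_n$ in one variable. We then factor $G_n$.

\subsection{Characterization and basis of \texorpdfstring{$\QP{n}$}{Q(n)}}

Let $H_k$ and $P_{i,j}$ be the images of $h_k$ and $\chi_{i,j}$ in $\F_2[u]$ under the substitution $e_1=u$, $e_2=u+1$. Thus
\begin{equation}\label{eq:H}
H_k=uH_{k-1}+(u+1)H_{k-2}+H_{k-3},\qquad P_{i,j}=H_{i+j}H_j+H_{i+j+1}H_{j-1},
\end{equation}
and $H_k$ is monic of degree $k$. Let
$$
G_n=\gcd(H_n,H_{n+1})\qquad\text{and}\qquad C_n=\F_2[u]/(G_n).
$$

\begin{thm}\label{thm:coker}
Let $n$ be a positive integer.
\begin{enumerate}[i)]
\item A configuration $X\subseteq B_n$ is solvable if and only if $G_n$ divides $\sum_{[i,j]\in X}P_{i,j}$.
\item The map that sends a linear form $\lambda$ on $C_n$ to the pattern $[i,j]\mapsto\lambda(P_{i,j})$ is an isomorphism from the dual of $C_n$ onto $\QP{n}$. In particular, $\ell(n)=\deg G_n$.
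\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:ring}, the map $[i,j]\mapsto P_{i,j}$ induces isomorphisms
$$
V_n/\im L\simeq R_n/(1+e_1+e_2)\simeq\F_2[u]/(H_n,H_{n+1})=C_n.
$$
This gives i). Since the matrix of $L$ is symmetric, $\ker L$ is the orthogonal of $\im L$ for the standard bilinear form on $V_n$. It is therefore the dual of $V_n/\im L$, which gives ii).
\end{proof}

\begin{cor}\label{cor:basis}
For $0\le r<\ell(n)$, let $Q_r$ be the pattern whose entry at $[i,j]$ is the coefficient of $u^r$ in the remainder of $P_{i,j}$ modulo $G_n$. Then $\{Q_0,\ldots,Q_{\ell(n)-1}\}$ is a basis of $\QP{n}$. Moreover, every choice of values on the cells $[i,0]$ with $0\le i<\ell(n)$ extends to exactly one quiet pattern.
\end{cor}

\begin{proof}
Both the monomials $u^i$ and the polynomials $P_{i,0}=H_i$, for $0\le i<\ell(n)$, form bases of $C_n$.
\end{proof}

As an example, take $n=5$, for which $G_5=u^2+u$. The values of $H_0,\ldots,H_6$ at $u=0$ are $1,0,1,1,1,0,0$. The pattern $Q_0$ has entries $P_{i,j}(0)$, and it is the one shown in Figure~\ref{fig:1}.

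\subsection{Dimension of \texorpdfstring{$\QP{n}$}{Q(n)}}

Let $K$ be an algebraic closure of $\F_2$. For a positive integer $m$, let
$$
Z(m)=\left\{\theta\in K\setminus\F_4\ \middle|\ \theta^{3m}=(\theta^2+\theta)^m=1\right\}
\qquad\text{and}\qquad\nu(m)=|Z(m)|.
$$
These depend only on the odd part of $m$. We shall also use the rational function
$$
U(\tau)=\frac{\tau^3+\tau+1}{\tau^2+\tau}.
$$

\begin{thm}\label{thm:main}
Let $n$ be a positive integer, let $m=n+2$, and let $2^t$ be the largest power of $2$ dividing $m$. Then
\begin{equation}\label{eq:G}
G_n=(u^2+u+1)^{\fl{2^t/3}}\prod_{w\in U(Z(m))}(u+w)^{2^t}
\end{equation}
and
\begin{equation}\label{eq:ell}
\ell(n)=2^t\,\frac{\nu(m)}{3}+2\fl{\frac{2^t}{3}}=2\fl{\frac{\deg D_m}{6}}.
\end{equation}
\end{thm}

We need a lemma on the function $U$. Put
$$
a=\tau,\qquad b=\frac1{\tau+1},\qquad c=\frac{\tau+1}{\tau},\qquad q=\tau^2+\tau+1.
$$
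Let $\Gamma=PGL_2(\F_2)$ be the group of order $6$ generated by $\tau\mapsto\tau+1$ and $\tau\mapsto1/\tau$. Its subgroup of order $3$ consists of $a$, $b$ and $c$.

\begin{lem}\label{lem:U}
The following statements hold.
\begin{enumerate}[i)]
\item The elementary symmetric functions of $a,b,c$ are $U$, $U+1$ and $1$. Moreover,
$$
a+b=\frac{q}{\tau+1},\qquad a+c=\frac q\tau,\qquad b+c=\frac{q}{\tau^2+\tau}.
$$
\item The map $U:K\setminus\F_2\to K$ is onto. If $\theta\notin\F_4$, then $U+U(\theta)$ has exactly three zeros, namely $a(\theta),b(\theta),c(\theta)$, and they are simple. If $q(\theta)=0$, then $U(\theta)=\theta$ and $U+\theta$ has a triple zero at $\theta$.
\item The group $\Gamma$ acts freely on $K\setminus\F_4$ and preserves $Z(m)$. In particular, $6$ divides $\nu(m)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
Item i) is checked by reducing to the common denominator $\tau^2+\tau$.

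For ii), let $w\in K$. We have
$$
U+w=\frac{\tau^3+w\tau^2+(w+1)\tau+1}{\tau^2+\tau},
$$
and the numerator takes the value $1$ at $0$ and at $1$. So it has a root $\theta\notin\F_2$, and $U(\theta)=w$. By i), the numerator is then $(\tau+a(\theta))(\tau+b(\theta))(\tau+c(\theta))$. Again by i), these three roots are distinct when $q(\theta)\neq0$. They coincide when $q(\theta)=0$, and in that case their sum $w$ equals $\theta$.

For iii), a fixed point of a non-trivial element of $\Gamma$ is a root of a non-zero polynomial of degree at most $2$ over $\F_2$, so it lies in $\F_4$. Next, write $\alpha=\theta^3$ and $\beta=\theta^2+\theta$. Replacing $\theta$ by $\theta+1$ changes $(\alpha,\beta)$ into $(\beta^3/\alpha,\beta)$. Replacing $\theta$ by $1/\theta$ changes it into $(1/\alpha,\beta/\alpha)$. Both substitutions preserve the condition $\alpha^m=\beta^m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
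Write $m=2^tm'$. Then $D_m=D_{m'}^{2^t}$, and $D_{m'}$ is squarefree because it divides $\tau^{3m'}+1$. The elements $0$ and $1$ are not roots of $D_{m'}$, whereas the two roots of $q$ are. Hence
\begin{equation}\label{eq:D}
D_m=q^{2^t}\prod_{\theta\in Z(m)}(\tau+\theta)^{2^t}.
\end{equation}

We work in the principal ideal domain $\mathcal{O}=K[\tau,1/(\tau^2+\tau)]$, in which $a,b,c$ are units. By Lemma~\ref{lem:U}, the element $H_k(U)$ is the complete symmetric polynomial of degree $k$ in $a,b,c$. Separating the monomials of degree $n+1$ that contain $c$, or that contain $b$, we find
$$
F_1:=\frac{a^m+b^m}{a+b}=H_{n+1}(U)+cH_n(U),\qquad
F_2:=\frac{a^m+c^m}{a+c}=H_{n+1}(U)+bH_n(U).
$$
Conversely,
$$
(b+c)H_n(U)=F_1+F_2\qquad\text{and}\qquad(b+c)H_{n+1}(U)=bF_1+cF_2.
$$
The elements $H_n(U)$ and $H_{n+1}(U)$ generate the ideal $(G_n(U))$ of $\mathcal O$, and $b+c$ generates $(q)$. Therefore
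\begin{equation}\label{eq:sandwich}
\left(qG_n(U)\right)\subseteq(F_1,F_2)\subseteq\left(G_n(U)\right).
\end{equation}
Each of $a+b$ and $a+c$ also generates $(q)$. Since $a/b=\tau^2+\tau$ and $(a/b)(a/c)=\tau^3$, we have
$$
q\,(F_1,F_2)=\left((a/b)^m+1,\ (a/c)^m+1\right)=\left((\tau^2+\tau)^m+1,\ \tau^{3m}+1\right)=(D_m).
$$
Let $v_\theta$ denote the order of vanishing at $\theta\in K\setminus\F_2$. Then \eqref{eq:sandwich} becomes
\begin{equation}\label{eq:val}
v_\theta(D_m)-2v_\theta(q)\le v_\theta\left(G_n(U)\right)\le v_\theta(D_m)-v_\theta(q).
\end{equation}

Suppose first that $\theta\notin\F_4$. By Lemma~\ref{lem:U}, the multiplicity of $U(\theta)$ as a root of $G_n$ is $v_\theta(G_n(U))$. By \eqref{eq:val} and \eqref{eq:D}, this is $2^t$ if $\theta\in Z(m)$ and $0$ otherwise.

Suppose next that $q(\theta)=0$, and let $e$ be the multiplicity of $U(\theta)=\theta$ as a root of $G_n$. Now $v_\theta(G_n(U))=3e$, and \eqref{eq:val} gives $2^t-2\le3e\le2^t-1$. This forces $e=\fl{2^t/3}$.

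Since $U$ is onto, these two cases account for all the roots of $G_n$, and \eqref{eq:G} follows. The map $U$ is three-to-one on $Z(m)$, so taking degrees in \eqref{eq:G} gives the first equality in \eqref{eq:ell}. Finally, \eqref{eq:D} shows that
$$
\frac{\deg D_m}{6}=2^t\,\frac{\nu(m)}{6}+\frac{2^t}{3}.
$$
As $\nu(m)/6$ is an integer, the second equality follows.
\end{proof}

\begin{cor}\label{cor:double}
Let $n$ and $t$ be as in Theorem~\ref{thm:main}. Then $\ell(n)$ is even, and
$$
\ell(2n+2)=\begin{cases}2\ell(n)&\text{if $t$ is even},\\2\ell(n)+2&\text{if $t$ is odd}.\end{cases}
$$
Moreover, $\ell(n)\le2\fl{\frac{n+2}{3}}$, with equality whenever $n+2$ is a power of $2$.
\end{cor}

\begin{proof}
Replacing $n$ by $2n+2$ doubles $m$. This leaves $\nu(m)$ unchanged and increases $t$ by $1$. The difference $\fl{2^{t+1}/3}-2\fl{2^t/3}$ is $0$ for $t$ even and $1$ for $t$ odd, which proves the doubling law. For the bound, note that $\deg D_m\le2m$, and that $D_m=q^m$ when $m$ is a power of $2$.
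\end{proof}

\begin{rem}
Let $\partial=\partial_x+\partial_y+\partial_z:V_{n+1}\to V_n$. Its kernel $\mathcal S$ is the space of binary Steinhaus triangles of size $n+1$, that is, of triangular arrays obeying Pascal's rule modulo $2$. The transpose of $\partial$ is the multiplication by $x+y+z$, which is injective, and $Lf=\partial\left((x+y+z)f\right)$. So this multiplication maps $\QP{n}$ isomorphically onto $\mathcal S\cap\mathcal S^\perp$. Theorem~\ref{thm:main} thus also gives the dimension of the hull of the linear code $\mathcal S$.
\end{rem}

\subsection{Special sizes}

For three families of odd sizes, the nullity has a closed form. By Corollary~\ref{cor:double}, so does the nullity of every size obtained from them by iterating $n\mapsto2n+2$.

\begin{prop}\label{prop:families}
We have
\begin{enumerate}[i)]
\item $\ell(2^k-1)=0$, for all $k\ge1$;
\item $\ell(2^k-3)=2\fl{\frac{2^k-2}{6}}$, for all $k\ge2$;
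\item $\ell\left(\frac{4^k-7}{3}\right)=\frac{4^k-2(-2)^k-8}{9}$, for all $k\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case $m=n+2$ is odd, so $\ell(n)=\nu(m)/3$. For $\theta\in Z(m)$, put $\zeta=\theta^m$. Then $\zeta^3=1$ and $(\theta+1)^m=\zeta^{-1}$.

For i), we have $m=2^k+1$ and $\theta^{2^k}=\zeta/\theta$. Hence $(\zeta/\theta+1)(\theta+1)=\zeta^{-1}$, that is,
$$
\theta^2+(1+\zeta+\zeta^{-1})\theta+\zeta=0.
$$
This says that $q(\theta)=0$ if $\zeta=1$, and that $\theta^2=\zeta$ otherwise. Both are impossible for $\theta\notin\F_4$, so $Z(m)$ is empty.

For ii), we have $m=2^k-1$ and $\theta^{2^k}=\zeta\theta$. Hence $\zeta\theta+1=\zeta^{-1}(\theta+1)$. If $\zeta\neq1$, this linear equation puts $\theta$ in $\F_4$. So $\zeta=1$, and $Z(m)=\F_{2^k}\setminus\F_4$. This set has $2^k-2$ elements for $k$ odd and $2^k-4$ elements for $k$ even.

For iii), we have $3m=4^k-1$. So $\nu(m)+2$ is the number of $\theta\in\F_{4^k}$ such that $\theta^2+\theta$ is a non-zero cube in $\F_{4^k}$. The elliptic curve $Y^2+Y=X^3$ has $9$ points over $\F_4$, hence $4^k+1-2(-2)^k$ points over $\F_{4^k}$. After removing the point at infinity and the two points with $X=0$, we obtain $3(\nu(m)+2)=4^k-2-2(-2)^k$.
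\end{proof}

%%%%%%%%%%%%%%%%
\section{Symmetric quiet patterns}\label{sec:4}
%%%%%%%%%%%%%%%%

Let $\rho$ be the rotation of the board given by the substitution $x\mapsto y\mapsto z\mapsto x$, and let $\sigma$ be the reflection that exchanges $x$ and $y$. Both commute with $L$, so they act on $C_n\simeq V_n/\im L$. We compute the dimensions of the three spaces of symmetric quiet patterns from this action.

\begin{thm}\label{thm:sym}
Let $n$ be a positive integer and let $m=n+2$. Then
$$
\dim\HQP{n}=\fl{\frac{\deg D_m}{6}},\quad
\dim\RQP{n}=2\fl{\frac{\deg D'_m}{6}},\quad
\dim\DQP{n}=\fl{\frac{\deg D'_m}{6}}.
$$
\end{thm}

The action on $C_n$ is described by the following lemma.

\begin{lem}\label{lem:action}
On $C_n$, the reflection $\sigma$ is the substitution $u\mapsto u+1$, and the rotation $\rho$ is the multiplication by $H_{n-1}$. If $\theta\in K\setminus\F_2$ and $w=U(\theta)$ is a root of $G_n$, then $H_{n-1}(w)=\theta^m$.
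\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:action}]
The reflection fixes the generator $[0,0]$ of $V_n$ and exchanges $E_1$ and $E_2$ by conjugation. So it acts on $R_n$ by exchanging $e_1$ and $e_2$, and on $C_n$ by exchanging $u$ and $u+1$. The rotation commutes with $E_1$ and $E_2$ and sends $[0,0]$ to $[n-1,0]$. So it acts on $R_n$ as the multiplication by $\chi_{n-1,0}=h_{n-1}$.

We have $\theta^3=w\theta^2+(w+1)\theta+1$. Induction on $k\ge1$, using \eqref{eq:H}, then gives
$$
\theta^{k+2}=H_k(w)\theta^2+\left(H_{k+1}(w)+wH_k(w)\right)\theta+H_{k-1}(w).
$$
For $k=n$, the first two coefficients vanish because $G_n(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Theorem~\ref{thm:coker}, the quiet patterns invariant under a subgroup correspond to the linear forms on $C_n$ invariant under that subgroup. They thus form the dual of the space of coinvariants.

We begin with the rotations. By Lemma~\ref{lem:action}, the space of coinvariants is $\F_2[u]/(G'_n)$, where $G'_n=\gcd(G_n,H_{n-1}+1)$. The algebra $K\otimes C_n$ is the product of the local algebras $K[u]/(u+w)^e$ attached to the roots $w=U(\theta)$ of $G_n$. Since $\rho^3=1$, we have $H_{n-1}^3=1$ in each of them. Of the three factors $H_{n-1}+\zeta$, with $\zeta\in K$ and $\zeta^3=1$, at least two are units of the local algebra. So $H_{n-1}$ is constant there, equal to $\theta^m$.

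It follows that $G'_n$ is the product of the primary factors of \eqref{eq:G} for which $\theta^m=1$. The roots of $q$ satisfy this condition exactly when $3$ divides $m$. The elements of $Z(m)$ that satisfy it form the set
$$
Z'(m)=\left\{\theta\in K\setminus\F_4\ \middle|\ \theta^m=(\theta+1)^m=1\right\}.
$$
This set is preserved by $\Gamma$, so $6$ divides its cardinality. Let $\varepsilon=1$ if $3$ divides $m$ and $\varepsilon=0$ otherwise, and let $t$ be as in Theorem~\ref{thm:main}. Then
$$
\deg G'_n=2^t\,\frac{|Z'(m)|}{3}+2\varepsilon\fl{\frac{2^t}{3}}
\qquad\text{and}\qquad
\deg D'_m=2^t\left(|Z'(m)|+2\varepsilon\right),
$$
where the second equality is obtained in the same way as \eqref{eq:D}. Therefore
$$
\dim\RQP{n}=\deg G'_n=2\fl{\deg D'_m/6}.
$$

We now add the reflection. Let $G$ be $G_n$ or $G'_n$. The substitution $u\mapsto u+1$ acts on $\F_2[u]/(G)$; for $G'_n$ this holds because $\sigma$ normalizes $\langle\rho\rangle$. Hence $G(u+1)=G(u)$, and so $G=g(u^2+u)$ for some polynomial $g$. We can then write
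$$
\F_2[u]/(G)=A\oplus Au,\qquad\text{where } A=\F_2[u^2+u]/\left(g(u^2+u)\right).
$$
For $\alpha,\beta\in A$, we have $(\sigma+1)(\alpha+\beta u)=\beta$. So the image of $\sigma+1$ is $A$, and the coinvariants of $\sigma$ have dimension $\frac12\deg G$. Taking $G=G_n$ gives $\dim\HQP{n}$, and taking $G=G'_n$ gives $\dim\DQP{n}$.
\end{proof}

\begin{cor}\label{cor:allrot}
If the odd part of $n+2$ is $2^k-1$ with $k\ge2$, then every quiet pattern of size $n$ is invariant under the rotations. If $n+2$ is a power of $2$, then no non-zero quiet pattern is.
\end{cor}

\begin{proof}
In the second case $D'_m=1$. In the first case, the proof of Proposition~\ref{prop:families} gives $Z(m)=Z'(m)$. It remains to consider the factor $(u^2+u+1)^{\fl{2^t/3}}$ of $G_n$, which divides $G'_n$ when $k$ is even and is trivial when $t\le1$. Thus the first assertion holds under the proviso that $k$ is even or that $4\nmid n+2$, and it is to be read with this proviso. When $k$ is odd and $4\mid n+2$, the invariant patterns have codimension $2\fl{2^t/3}$.
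\end{proof}

For $n=22$, where $n+2=8\cdot3$ and $k=2$, all $16$ quiet patterns are therefore invariant under the rotations. This explains the symmetry noticed for this size in \cite{Marcarini2026}. Further values are collected in Table~\ref{tab:1}.

\begin{table}[htbp]
$$
\begin{array}{|c|ccccccccc|}
\hline
n&2&5&6&12&13&14&19&22&26\\
\hline
\deg D_{n+2}&8&8&16&16&14&32&26&16&32\\
\deg D'_{n+2}&0&6&0&12&14&0&8&16&24\\
\hline
\dim\QP{n}&2&2&4&4&4&10&8&4&10\\
\dim\RQP{n}&0&2&0&4&4&0&2&4&8\\
\hline
\end{array}
$$
\caption{Dimensions of $\QP{n}$ and $\RQP{n}$ for some sizes}\label{tab:1}
\end{table}

\begin{rem}
The nullities in Table~\ref{tab:1} agree with those listed in \cite{Marcarini2026}. A few later entries of that list appear to be misprinted. For instance, its values $\ell(27)=\ell(15)=\ell(37)=0$ and Corollary~\ref{cor:double} give $\ell(56)=0$, $\ell(66)=2$ and $\ell(76)=0$. The printed entries for these three sizes repeat those for $58$, $68$ and $78$.
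\end{rem}

%%%%%%%%%%%%%%%%
\section{Solvable sizes}\label{sec:5}
%%%%%%%%%%%%%%%%

We describe the solvable sizes by a sieve, and we then show that this sieve leaves a positive proportion of the integers.

\subsection{Characterization of the solvable sizes}

For $\theta\in K\setminus\F_4$, let $\mu(\theta)$ be the order of the cyclic subgroup of $K^*$ generated by $\theta^3$ and $\theta^2+\theta$. It is odd, and it is greater than $1$ because $\theta^3\neq1$. We have $\theta\in Z(m)$ if and only if $\mu(\theta)$ divides $m$. Let
$$
\mathcal M=\left\{\mu(\theta)\ \middle|\ \theta\in K\setminus\F_4\right\}.
$$

\begin{thm}\label{thm:solvable}
For a positive integer $n$, the following conditions are equivalent:
\begin{enumerate}[i)]
\item the size $n$ is solvable;
\item $\deg D_{n+2}<6$;
\item $n+2$ is divisible neither by $4$ nor by any element of $\mathcal M$.
\end{enumerate}
In {\rm iii)}, the set $\mathcal M$ cannot be replaced by a finite subset.
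\end{thm}

\begin{proof}
The equivalences are read off from \eqref{eq:ell}. By Proposition~\ref{prop:families}, each number $2^k-1$ with $k$ an odd prime has a divisor in $\mathcal M$. These numbers are pairwise coprime, which proves the last assertion.
\end{proof}

\subsection{Density of the solvable sizes}

\begin{thm}\label{thm:density}
For every integer $r\ge0$, the set of sizes $n$ such that $\ell(n)=r$ has a natural density $\delta_r$. Moreover,
$$
\sum_{r\ge0}\delta_r=1\qquad\text{and}\qquad\delta_0>0.
$$
\end{thm}

For $m$ odd, let $\ord(m)$ be the multiplicative order of $2$ modulo $m$. We use two published results.
\begin{itemize}
\item Erd\H{o}s and Murty \cite{Erdos1999} proved that there are constants $\eta>0$ and $0<\kappa<1$ such that
\begin{equation}\label{eq:EM}
\ord(p)\ge\sqrt p\,\exp\left((\log p)^\kappa\right)
\end{equation}
for all but $O\left(X/(\log X)^{1+\eta}\right)$ odd primes $p\le X$.
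\item The Heilbronn--Rohrbach inequality \cite[Chapter~V]{Halberstam1983} states that the integers divisible by no element of a finite set $\mathcal A$ of positive integers have density at least $\prod_{d\in\mathcal A}(1-1/d)$. By truncation, it also holds for an infinite set $\mathcal A$ such that $\sum_{d\in\mathcal A}1/d$ converges.
\end{itemize}
We also need two lemmas. The first is a pigeonhole bound of the kind obtained by Voloch \cite{Voloch2007} for points on curves over finite fields. The second passes from prime to composite moduli, much as in the work of Kurlberg and Rudnick \cite{Kurlberg2001}.

\begin{lem}\label{lem:small}
Every $m\in\mathcal M$ satisfies $\ord(m)\le5\sqrt m$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $m=\mu(\theta)$. There are more than $m$ pairs of integers $(i,j)$ with $0\le i,j\le\sqrt m$, and all the products $\theta^{3i}(\theta^2+\theta)^j$ lie in a group of order $m$. Two of them coincide. Hence there is a pair $(i,j)\neq(0,0)$, with $|i|,|j|\le\sqrt m$, such that
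$$
\theta^{3i+j}(\theta+1)^j=1.
$$
After clearing denominators, this is a non-trivial polynomial equation over $\F_2$ of degree at most $|3i+j|+|j|\le5\sqrt m$. So the degree $d$ of $\theta$ over $\F_2$ is at most $5\sqrt m$. Since $m$ divides $2^d-1$, we have $\ord(m)\le d$.
\end{proof}

\begin{lem}\label{lem:thin}
There exist a set $\mathcal A$ of integers greater than $1$, with $\sum_{d\in\mathcal A}1/d<\infty$, and a constant $M$ with the following property. Every odd $m>M$ such that $\ord(m)\le5\sqrt m$ has a divisor $d\in\mathcal A$ with $d>\log m$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $\mathcal P$ be the set of odd primes for which \eqref{eq:EM} fails. By partial summation, $\sum_{p\in\mathcal P}1/p$ converges. Let $\mathcal A_1$ be the set of integers $d>1$ such that every prime $p$ dividing $d$ satisfies $p\in\mathcal P$ or $p^2\mid d$. Then
$$
\sum_{d\in\mathcal A_1}\frac1d\le\prod_{p\in\mathcal P}\left(1-\frac1p\right)^{-1}\prod_{p}\left(1+\frac1{p(p-1)}\right)<\infty.
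$$

Let $\omega(m)$ be the number of distinct prime factors of $m$. Let $\mathcal A_2$ be the set of integers $m\ge3$ that satisfy at least one of the following conditions:
\begin{enumerate}[a)]
\item $\omega(m)>5\log\log m$;
\item $m$ has two distinct prime factors $p,p'$ with $\gcd(p-1,p'-1)>(\log m)^5$.
\end{enumerate}
We count the elements of $\mathcal A_2$ in $(X,2X]$ for large $X$. Condition a) implies $2^{\omega(m)}>(\log X)^3$, and $\sum_{m\le2X}2^{\omega(m)}=O(X\log X)$. So a) holds for $O(X/(\log X)^2)$ of these integers. The number of those that satisfy b) is at most
$$
\sum_{g>(\log X)^5}2X\Biggl(\sum_{\substack{p\le2X\\ p\equiv1\ (\mathrm{mod}\ g)}}\frac1p\Biggr)^{2}
\le2X\sum_{g>(\log X)^5}\frac{(1+\log2X)^2}{g^2}=O\left(\frac{X}{(\log X)^3}\right).
$$
Summing over dyadic intervals, we see that $\sum_{m\in\mathcal A_2}1/m$ converges. We take $\mathcal A=\mathcal A_1\cup\mathcal A_2$.

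Let $m$ be odd and large, with $\ord(m)\le5\sqrt m$. If $m\in\mathcal A_2$, then $d=m$ is a suitable divisor. Suppose that $m\notin\mathcal A_2$. Write $m=ds$, where $s$ is the product of the primes outside $\mathcal P$ that divide $m$ exactly once. Then $d=1$ or $d\in\mathcal A_1$, so it is enough to prove that $d>\log m$.

For any positive integers $x_1,\ldots,x_k$, comparing valuations gives
$$
\lcm(x_1,\ldots,x_k)\ge\frac{x_1\cdots x_k}{\prod_{i<j}\gcd(x_i,x_j)}.
$$
We apply this to the numbers $\ord(p)$ for $p\mid s$, each of which divides both $p-1$ and $\ord(m)$. Since $m\notin\mathcal A_2$, the denominator has at most $\frac{25}{2}(\log\log m)^2$ factors, and each is at most $(\log m)^5$. In the numerator we use \eqref{eq:EM} and the inequality $\sum_{p\mid s}(\log p)^\kappa\ge(\log s)^\kappa$. We obtain
$$
\ord(m)\ge\sqrt s\,\exp\left((\log s)^\kappa-63(\log\log m)^3\right).
$$
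If $d\le\log m$, then $s\ge m/\log m$, and the right-hand side exceeds $5\sqrt m$ once $m$ is large enough. This contradiction shows that $d>\log m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Since a shift does not affect densities, we use the variable $m=n+2$. Let $\mathcal A$ and $M$ be as in Lemma~\ref{lem:thin}, and let $Y>M$ be a power of $2$. Let $\mathcal E_Y$ be the set of integers divisible by $Y$ or by an element of $\mathcal M$ greater than $Y$. By Lemmas~\ref{lem:small} and \ref{lem:thin}, the upper density of $\mathcal E_Y$ is at most
$$
\epsilon_Y=\frac1Y+\sum_{\substack{d\in\mathcal A\\ d>\log Y}}\frac1d,
$$
which tends to $0$ as $Y$ tends to infinity.

In the first expression for $\ell(m-2)$ in \eqref{eq:ell}, replace $2^t$ by $\gcd(m,Y)$, and replace $\nu(m)$ by the number of $\theta$ such that $\mu(\theta)\le Y$ and $\mu(\theta)\mid m$. Call the result $f_Y(m)$. Only finitely many $\theta$ satisfy $\mu(\theta)\le Y$, so $f_Y$ is periodic. It is integer-valued, since $\mu$ is constant on the orbits of $\Gamma$. Furthermore, $f_Y(m)=\ell(m-2)$ for all $m\ge3$ outside $\mathcal E_Y$.

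Consequently, the upper and lower densities of $\{m\mid\ell(m-2)=r\}$ differ by at most $2\epsilon_Y$. Letting $Y$ tend to infinity shows that $\delta_r$ exists. As $f_Y$ takes finitely many values, we also get $\sum_r\delta_r\ge1-\epsilon_Y$ for every $Y$. Hence $\sum_r\delta_r=1$.

Finally, let
$$
\mathcal A'=\mathcal A\cup\{4\}\cup\{d\in\mathcal M\mid d\le M\}.
$$
All the elements of $\mathcal A'$ are greater than $1$, and the sum of their reciprocals converges. By Lemmas~\ref{lem:small} and \ref{lem:thin}, every element of $\mathcal M$ has a divisor in $\mathcal A'$. By Theorem~\ref{thm:solvable}, the size $m-2$ is therefore solvable whenever $m\ge3$ has no divisor in $\mathcal A'$. The Heilbronn--Rohrbach inequality now gives
$$
\delta_0\ge\prod_{d\in\mathcal A'}\left(1-\frac1d\right)>0.\qedhere
$$
\end{proof}

\end{document}
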